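\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\B{\mathbf B}
\newcommand\C{\mathbf C}
\newcommand\R{\mathbf R}
\newcommand\Hb{\mathbf H}
\newcommand\Sy{\mathbf S}
\newcommand\HH{\mathcal H}
\newcommand\eps{\varepsilon}
\newcommand\vt{\vartheta}
\newcommand\norm[1]{\Vert#1\Vert}
\newcommand\pair[1]{\langle #1\rangle}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Banach space rigidity of products of balls]
{Banach Space Rigidity of Products of Balls among Bounded Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a product of complex Euclidean balls and let $\Omega$ be any
bounded symmetric domain. Write $A(\Omega)$ for the space of functions
holomorphic in $\Omega$ and continuous on its closure. We prove that
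$A(\Omega)$ and $A(D)$ are isomorphic as Banach spaces only when $\Omega$ is
biholomorphic to $D$. In particular, the linear topological structure of
$A(D)$ determines the dimension of every factor of $D$. This completes the
isomorphic classification of the algebras of products of balls.
\end{abstract}

\maketitle

\section{Statement of Results}

The isomorphic classification of Banach spaces of holomorphic functions of
several variables goes back to Henkin, Mityagin and Pe\l czy\'nski; see
\cite{Pel77}. Its basic question is how much of a domain can be recovered
from its algebra after the multiplication has been forgotten and the norm is
known only up to equivalence. In this paper we show that a product of balls
can be recovered completely, within the class of all bounded symmetric
domains.

Bounded symmetric domains will always be taken in their circled convex
realization. For such a domain $\Omega$, let $A(\Omega)$ be the space of
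continuous functions on $\overline\Omega$ that are holomorphic in $\Omega$,
with the supremum norm. Let $\B_m$ be the unit ball of $\C^m$, so that $\B_1$
is the disc and $\B_1^r$ is the polydisc.

Henkin \cite{Hen68} proved that the algebras of the ball and the bidisc are
not isomorphic. Mityagin and Pe\l czy\'nski \cite{MP76} distinguished the
disc algebra from the ball algebras in two or more variables. Bourgain
\cite{Bou84} proved the dimension conjecture for polydiscs: the spaces
$A(\B_1^r)$ are pairwise non-isomorphic. He also outlined an extension to
products of strictly pseudoconvex domains, which separates, for example,
$\B_1^4$ from $\B_2\times\B_2$. To our knowledge, no published result
separates products such as $\B_2\times\B_4$ and $\B_3\times\B_3$, which have
the same dimension and the same number of factors. Rigidity is not automatic
in this subject: by Wojtaszczyk \cite{Woj83}, the Hardy spaces $H^1(\B_m)$
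are all isomorphic.

We prove the following.

\medskip

\noindent{\bf Main Theorem:} {\em
Let $\Omega$ be a bounded symmetric domain and let
$$D=\B_{m_1}\times\dots\times\B_{m_r}.$$
Then $A(\Omega)$ and $A(D)$ are isomorphic Banach spaces if and only if
$\Omega$ is biholomorphic to $D$.

More precisely, suppose that $A(\Omega)$ is isomorphic to a complemented
subspace of $A(D)$. Then $\Omega$ is linearly equivalent to a product
$\B_{n_1}\times\dots\times\B_{n_k}$ with $k\le r$. If $k=r$, the factors can
be numbered so that $n_i\le m_i$ for every $i$.}

\medskip

\noindent No bound on the distortion of the isomorphism is assumed. For
products of balls, the inequality $k\le r$ should be credited to Bourgain,
although our proof of it is different. What the theorem adds is the dimension
of each factor, and the exclusion of every irreducible factor of rank at
least two.

One cannot find the factors simply by asking which ball algebras occur as
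complemented subspaces. Indeed, we will see that $A(\B_3)$ is isometric to a
contractively complemented subspace of $A(\B_2\times\B_2)$. Instead we test a
factorization of the identity on functions that peak on the boundary. This
shows that each source variable needs a target variable of its own. When
$k=r$ the variables are thereby paired, and a finer test, with wave packets
on the Heisenberg group, compares the dimensions in each pair.

Section 2 collects the facts about ball algebras that we need, and Section 3
proves an inequality on the Heisenberg group. Section 4 gives the proof of
the Main Theorem, followed by a corollary, the example just mentioned, and
the case that remains open.

\section{Ball Algebra Basics}

All operators are bounded and linear, and $\norm\cdot$ applied to a function
is the supremum norm. Polynomials are dense in $A(\Omega)$. Hence the algebra
of a product is the injective tensor product of the algebras of its factors.
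In particular, operators acting in different variables can be tensored, and
their norms multiply. If a linear projection maps $\Omega$ onto
$\Omega_0\subset\Omega$, then $A(\Omega_0)$ is isometric to a complemented
subspace of $A(\Omega)$.

Every bounded symmetric domain is a product of irreducible ones, and the
irreducible domains of rank one are the balls. We refer to \cite{Loo77} for
the structure theory. Let $\Sy$ be the domain of complex symmetric
$2\times2$ matrices of operator norm less than one. {\em Every irreducible
domain of rank at least two has a linear projection onto a copy of $\Sy$
contained in it.} To see this, take two orthogonal minimal tripotents. The
Peirce projection onto the $2$-space of their sum is contractive, and the
unit ball of its range is a Lie ball
$$\{z\in\C^d:\ |z|^2+(|z|^4-|z\cdot z|^2)^{1/2}<1\},\qquad d\ge3.$$
Averaging over changes of sign of $z_4,\dots,z_d$ projects this onto the Lie
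ball of dimension three, which is linearly equivalent to $\Sy$.

Let $\Pi$ be the Shilov boundary of $\Omega$, and let $R$ be an operator from
$A(\Omega)$ into the continuous functions on a compact metric space. By the
Hahn--Banach theorem there are measures $\nu_y$ on $\Pi$ such that
$$Rg(y)=\int g\,d\nu_y,\qquad \norm{\nu_y}\le\norm R.$$
The admissible pairs $(y,\nu_y)$ form a compact set for the weak* topology,
so $\nu_y$ can be chosen as a Borel function of $y$. We call such a family a
{\em kernel} for $R$. The idea of studying an operator through the atoms of
its kernel is familiar from Kalton's work on $L_p$ \cite{Kal78}. We will use
two further facts from descriptive set theory \cite[15.1, 18.10]{Kec95}.
Injective Borel maps between Polish spaces send Borel sets to Borel sets. A
Borel subset of a product of Polish spaces with countable sections is a
countable union of partial Borel graphs (the Lusin--Novikov theorem).

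Let $\sigma$ and $v$ be normalized Lebesgue measure on $\partial\B_m$ and
$\B_m$. For $c>0$ we have \cite[1.4.10]{Rud80}
\begin{equation}\label{forelli}
\int_{\partial\B_m}|1-\pair{w,\zeta}|^{-m-c}\,d\sigma(\zeta)
\asymp(1-|w|)^{-c}.
\end{equation}
In this section, constants depend only on $m$. The next lemma is a
quantitative form of the tightness of the ball algebra
\cite{Hen68,CG82}.

\begin{lemma}\label{toeplitz}
Let $\varphi$ be $1$-Lipschitz on $\overline\B_m$. There is an operator
$U_\varphi$ on $A(\B_m)$ such that, for $0<\eps<1/2$,
$$
\norm{\varphi u-U_\varphi u}\le C\eps\norm u
+C\int_{|w|\le1-\eps^2}|u(w)|\,(1-|w|)^{-m-1/2}\,dv(w).
$$
\end{lemma}

\begin{proof}
Let $U_\varphi u$ be the Bergman projection of $\varphi u$. For $y\in\B_m$,
$$
\varphi(y)u(y)-U_\varphi u(y)
=\int\frac{\varphi(y)-\varphi(w)}{(1-\pair{y,w})^{m+1}}\,u(w)\,dv(w).
$$
Since $|y-w|^2\le2|1-\pair{y,w}|$, the kernel is at most
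$C|1-\pair{y,w}|^{-m-1/2}$. By (\ref{forelli}), the shell $|w|>1-\eps^2$
contributes at most $C\eps\norm u$, uniformly in $y$. This proves the
estimate. It also shows that the integral is a uniform limit of functions
continuous on $\overline\B_m$, so $U_\varphi u\in A(\B_m)$.
\end{proof}

Put $P^tu(y)=u(ty)$ for $0<t<1$. As $t\to1$, the function $u-P^tu$ tends to
zero uniformly on compact subsets of $\B_m$, and uniformly for $\norm u\le1$.
Therefore
\begin{equation}\label{tight}
\lim_{t\to1}\norm{(\varphi-U_\varphi)(I-P^t)}=0 .
\end{equation}

We localize on the sphere with the functions
$$
f_{\zeta,s}(y)=\Bigl(\frac{s}{1-(1-s)\pair{y,\zeta}}\Bigr)^{m+1},
\qquad \zeta\in\partial\B_m,\quad 0<s<1/2 .
$$
They have norm one and no zeros on $\overline\B_m$.

\begin{lemma}\label{hankel}
Let $f=f_{\zeta,s}$ and $0<\eps<1/2$. There is a positive measure $\beta$ on
$\B_m$, of mass at most $C\eps^{1-2m}$, with the following property. For each
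$u\in A(\B_m)$ with $\norm u\le1$ there is $\tilde u\in A(\B_m)$ such that
$$\norm{\bar fu-\tilde u}\le C\eps+\int|u|\,d\beta .$$
\end{lemma}

\begin{proof}
Let $\phi$ be the involutive automorphism of $\B_m$ exchanging $0$ and
$(1-s)\zeta$. By \cite[2.2.2]{Rud80},
$$f\circ\phi(y)=\Bigl(\frac{1-(1-s)\pair{y,\zeta}}{2-s}\Bigr)^{m+1},$$
which has Lipschitz constant at most $m+1$. Apply Lemma \ref{toeplitz} to
$\varphi=\overline{f\circ\phi}/(m+1)$ and $u\circ\phi$, and compose with
$\phi$. The measure in that lemma has mass at most $C\eps^{1-2m}$, and
$\beta$ is a constant multiple of its image under $\phi$.
\end{proof}

\begin{lemma}\label{cell}
Let $\lambda$ be a finite positive measure on $\partial\B_m$, let $E$ be
compact with $\lambda(E)>0$, and let $\delta>0$. There are $\zeta$ and $s$
such that, with $f=f_{\zeta,s}$ and $E'=\{y\in E:|y-\zeta|<\delta\}$,
$$
0<\int_{E'}|f|\,d\lambda
+\frac1\delta\int_{\partial\B_m\setminus E'}|f|\,d\lambda
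\le C\int_{E'}|f|^2\,d\lambda .
$$
\end{lemma}

\begin{proof}
Choose an open set $O\supset E$ with
$\lambda(\overline O\setminus E)\le\delta\lambda(E)$. Fix
$y\in\partial\B_m$. By (\ref{forelli}), the integrals of $|f_{\zeta,s}(y)|$
and $|f_{\zeta,s}(y)|^2$ with respect to $d\sigma(\zeta)$ are both comparable
to $s^m$. The points $\zeta$ outside a fixed neighborhood of $y$ contribute
$O(s^{m+1})$.

Now integrate both sides of the desired inequality over $\zeta\in O$, divide
by $s^m$, and let $s\to0$. The left side has upper limit at most
$C\lambda(E)+C\delta^{-1}\lambda(\overline O\setminus E)\le2C\lambda(E)$. The
integral on the right has lower limit at least $c\lambda(E)$. So the
inequality holds for some $\zeta\in O$ once $s$ is small. The left side is
positive because $f$ has no zeros.
\end{proof}

\section{Analysis on the Heisenberg Group}

Let $n\ge2$. The Heisenberg group $\Hb=\C^{n-1}\times\R$ has the product
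$$(\xi,t)(\xi',t')=(\xi+\xi',\,t+t'+2\Im\pair{\xi,\xi'})$$
and the dilations $(\xi,t)\mapsto(\tau\xi,\tau^2t)$. Put
$|(\xi,t)|=(t^2+|\xi|^4)^{1/4}$ and $d(x,x')=|x^{-1}x'|$. This is a metric,
and the ball $B(x,\tau)$ has Lebesgue measure $c\tau^{2n}$. We write $aB$ for
the concentric ball with $a$ times the radius. With $\xi_k=p_k+iq_k$, the
fields
$$
X_{2k-1}=\partial_{p_k}+2q_k\partial_t,\qquad
X_{2k}=\partial_{q_k}-2p_k\partial_t
$$
are left invariant and divergence free. Set $\nabla=(X_1,\dots,X_{2n-2})$ and
$\bar Z_k=\frac12(X_{2k-1}+iX_{2k})$. For a ball $B$ of radius $\tau$ and a
locally Lipschitz function $w$ with mean $w_B$ on $B$, we have the Poincar\'e
inequality (\cite{Jer86}; see also \cite[Section 11]{HK00})
\begin{equation}\label{poincare}
\int_B|w-w_B|\le C\tau\int_{C_1B}|\nabla w| .
\end{equation}

The Cayley transform identifies $\B_n$ with $\{(\xi,w):\Im w>|\xi|^2\}$, and
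$\partial\B_n$ with $\Hb\cup\{\infty\}$ by way of $w=t+i|\xi|^2$. It preserves
null sets of the boundary. Left translations and dilations extend to
automorphisms of the domain. Every $u\in A(\B_n)$ satisfies $\bar Z_ku=0$ on
$\Hb$ in the sense of distributions.

The inequality we need says that an integrable function cannot be nearly
constant on all balls far from a small finite set.

\begin{theorem}\label{hardy}
Let $F\subset\Hb$ consist of $J\ge1$ points, let $L\ge1$, and let $h,e\ge0$
be integrable on $\Hb$. Suppose that
\begin{equation}\label{hyp}
\Bigl|\int h\,X_i\chi\Bigr|\le\norm{\nabla\chi}\int_Be
\end{equation}
for every $i$, every ball $B=B(x,\tau)$ with $d(x,F)\ge L\tau$, and every
real $\chi\in C_c^\infty(B)$. Then
$$\int h\le C\,L\,J^{1/(2n-1)}\int e,$$
where $C$ depends only on $n$.
\end{theorem}

\begin{proof}
Put $\rho(x)=d(x,F)$. We first replace $h$ by a smooth function.

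A real $\varphi\in C_c^\infty(B(0,5))$ with integral zero can be written as
\begin{equation}\label{div}
\varphi=\sum_iX_i\chi_i,\qquad \chi_i\in C_c^\infty(B(0,C_0)),\qquad
\norm{\nabla\chi_i}\le C\norm\varphi_{C^2},
\end{equation}
where $C_0\ge5$ depends only on $n$. Indeed, integrating in one variable at a
time expresses $\varphi$ as the Euclidean divergence of a smooth field
supported in a fixed cube, with $C^2$ norm at most $C\norm\varphi_{C^2}$. For
any smooth $w$ we have
$$
4\partial_tw=X_2X_1w-X_1X_2w,\qquad
\partial_{p_k}w=X_{2k-1}w-\partial_t(2q_kw),
$$
and a similar formula for $\partial_{q_k}w$. This gives (\ref{div}).

Take a Whitney covering of $\Hb\setminus F$ by balls $B_j=B(x_j,\tau_j)$ with
$\tau_j=\rho(x_j)/(10C_0L)$, such that the balls $\frac12B_j$ still cover and
the balls $C_0B_j$ have bounded overlap. Let $\eta_j$ be the usual
subordinate partition of unity. Thus $\int\eta_j\ge c\tau_j^{2n}$, and
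$\eta_j$ has bounded $C^2$ norm after $B_j$ is translated and dilated to the
unit ball. Put
$$h_j=\frac{\int h\eta_j}{\int\eta_j},\qquad u=\sum_jh_j\eta_j .$$
Then $u\ge0$ is smooth off $F$, and $\int u=\int h$.

If $B_l$ meets $B_j$, their radii are comparable and $B_l\subset5B_j$. Apply
(\ref{div}), after translation and dilation, to the function
$\tau_j^{2n}(\eta_j/\int\eta_j-\eta_l/\int\eta_l)$. Then (\ref{hyp}) gives
$$\tau_j^{2n}|h_j-h_l|\le C\int_{C_0B_j}e .$$
On $B_j$ we have $\nabla u=\sum_l(h_l-h_j)\nabla\eta_l$ and
$\rho\le CL\tau_j$. Summing over $j$, we obtain
\begin{equation}\label{grad}
\int\rho\,|\nabla u|\le CL\int e .
\end{equation}

It remains to prove a Hardy inequality for $u$. We use the classical method
of covering level sets by balls of half density (see \cite{Maz11}). Let
$M=C_2J^{1/(2n-1)}$, with $C_2$ large. Fix $\ell>0$. The set $\{u>\ell\}$ is
open and has finite measure. So each of its points is the center of a ball
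$B$ in which the set has density exactly $1/2$, and the radii of these balls
are bounded. For such a ball, of radius $\tau$, put
$$
\eta=\min\bigl(1,(M\rho/\tau-1)_+\bigr),\qquad
w=\eta\cdot\min\bigl(1,(u-\ell)_+/\delta\bigr).
$$
The function $\eta$ equals one outside $J$ balls of radius $2\tau/M$, and
$|\nabla\eta|\le CM/\tau$. Also $\tau\le M\rho$ wherever $\eta\ne0$. Hence
(\ref{poincare}) gives
$$
\int_B|w-w_B|\le
\frac{CM}\delta\int_{C_1B\cap\{\ell<u<\ell+\delta\}}\rho\,|\nabla u|
+CJM^{1-2n}|B| .
$$
As $\delta\to0$, the left side has a limit of at least
$(\frac12-CJM^{-2n})|B|$. If $C_2$ is large, both terms containing $J$ can be
absorbed. By the Vitali lemma we can select a subfamily of the balls with
$C_1B$ disjoint and $5C_1B$ covering $\{u>\ell\}$. Summing over it, we find
$$
|\{u>\ell\}|\le CM\liminf_{\delta\to0}\frac1\delta
\int_{\{\ell<u<\ell+\delta\}}\rho\,|\nabla u| .
$$
Integration in $\ell$ and Fatou's lemma give
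$\int u\le CM\int\rho|\nabla u|$. Together with (\ref{grad}), this proves the
theorem.
\end{proof}

The finite set will come from the following observation.

\begin{lemma}\label{finite}
Let $\nu$ be a finite positive measure on $\Hb$ and let $\eps>0$. There is a
set $F$ of at most $\norm\nu/\eps$ points such that
$\nu(\overline B(x,\tau))\ge\eps$ implies $d(x,F)\le3\tau$.
\end{lemma}

\begin{proof}
Call a closed ball heavy if its mass is at least $\eps$. First select the
atoms of mass at least $\eps$, regarded as balls of radius zero. By
compactness, the radii of the heavy balls that avoid these atoms are bounded
away from zero. Among the heavy balls disjoint from all those already
selected, select one whose radius is at most twice the infimum of their
radii, and repeat. At most $\norm\nu/\eps$ balls are selected in all. Every
heavy ball meets a selected ball of at most twice its radius. Let $F$ be the
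set of centers.
\end{proof}

\section{Proof of the Main Theorem}

We begin with one source variable and one target variable. For
$x\in\partial\B_n$, let $p_x(z)=(1+\pair{z,x})/2$. If $R$ is an operator on
$A(\B_n)$, the limit $\lim_N(Rp_x^N)(x)$ exists: it is the mass at $x$ of any
measure representing $g\mapsto Rg(x)$. For products we will need the
following result for arbitrary pairs of operators, and not only for
factorizations of the identity.

\begin{theorem}\label{one}
Let $n>m\ge1$, and let $T:A(\B_n)\to A(\B_m)$ and $S:A(\B_m)\to A(\B_n)$ be
operators. Then $\lim_N(STp_x^N)(x)=0$ for almost every $x\in\partial\B_n$.
\end{theorem}

The mechanism is related to the cut-off for Schatten class commutators found
by Janson and Wolff \cite{JW82}, and to its form for Hankel operators on the
ball \cite{AFJP91}. We do not use those results.

\begin{proof}
Assume that $\norm S,\norm T\le1$ and that the conclusion fails. Constants
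$C$ depend only on $m$ and $n$.

\smallskip
{\em Step 1: atoms.}
Identify $\partial\B_n$ with $\Hb\cup\{\infty\}$. Take kernels $\mu_x$ for
$S$ and $\nu_y$, $y\in\overline\B_m$, for $T$. The limit in the statement is
$\int\nu_y(\{x\})\,d\mu_x(y)$. It is nonzero on a subset of positive measure
of some open ball $B_0\subset\Hb$. On $B_0\times\partial\B_m$ put
$d\mu=d\mu_x(y)\,dx$. Write $\mu=\omega|\mu|$ with $|\omega|=1$, and
disintegrate in the other order:
$$d|\mu|=d\kappa_y(x)\,d\lambda(y),$$
where the $\kappa_y$ are probability measures. Since
$\int|\nu_y(\{x\})|\,d|\mu|>0$, the measures $\nu_y$ and $\kappa_y$ have a
common atom for a set of $y$ of positive $\lambda$-measure.

By the theorems of Lusin--Novikov, Lusin and Egorov, there are a compact set
$E$ with $\lambda(E)>0$, a continuous map $\theta:E\to B_0$, and $\gamma>0$
with these properties:
\begin{enumerate}
\item $c(y)=\omega(\theta(y),y)\,\nu_y(\{\theta(y)\})$ is continuous on $E$;
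\item $|c(y)|\ge\gamma$ and $\kappa_y(\{\theta(y)\})\ge\gamma$ on $E$;
\item $(\kappa_y+|\nu_y|)\bigl(B(\theta(y),\tau)\setminus\{\theta(y)\}\bigr)
\to0$ as $\tau\to0$, uniformly on $E$.
\end{enumerate}

\smallskip
{\em Step 2: localization.}
Our wave packets are built from $(1-iw)^{-2mn}\in A(\B_n)$. Let
$g_{x_0,\tau}$ be this function, dilated by $\tau$ and translated to $x_0$.
It has norm one, vanishes at $\infty$, and satisfies
\begin{equation}\label{packet}
|g_{x_0,\tau}(x)|\asymp\bigl(1+d(x,x_0)/\tau\bigr)^{-4mn},\qquad x\in\Hb .
\end{equation}

Fix $\eps>0$ so small that $L=\eps^{-1/(2n)}\ge2$. We make three choices in
turn. Choose $\tau_0$ so that, for all $y\in E$, the ball
$B(\theta(y),4\tau_0)$ lies in $B_0$ and the quantity in (3) is at most
$\eps$ for $\tau=4\tau_0$. Choose $\tau_1\le\tau_0$ so that
$|g_{x_0,\tau}|\le\eps$ outside $B(x_0,\tau_0)$ whenever $\tau\le\tau_1$.
Choose $\delta\le\eps$ so that $y,y'\in E$ and $|y-y'|<2\delta$ imply
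$$d(\theta(y),\theta(y'))<\tau_1,\qquad |c(y)-c(y')|\le\eps .$$

Take $f$ and $E'$ from Lemma \ref{cell}, and put
$I_0=\int_{E'}|f|^2d\lambda>0$. Fix $y_*\in E'$ and let $x_*=\theta(y_*)$.
Let $G=\{(\theta(y),y):y\in E'\}$. The $x$-marginal of $|\mu|$ is absolutely
continuous, so we may define $h$ and $e$ to be the densities of the
$x$-marginals of
$$
|f(y)|^2\,1_G\,|\mu|\qquad\text{and}\qquad
1_{B(x_*,3\tau_1)}(x)\,|f(y)|\,(\eps+1_{G^c})\,|\mu| ,
$$
respectively. Then $h$ vanishes outside $B(x_*,\tau_1)$. For $y\in E'$ we
have $B(x_*,3\tau_1)\subset B(\theta(y),4\tau_0)$. Therefore
\begin{equation}\label{masses}
\int h\ge\gamma I_0,\qquad
\int e\le2\eps\int_{E'}|f|\,d\lambda
+2\int_{\partial\B_m\setminus E'}|f|\,d\lambda\le C\eps I_0 .
\end{equation}

\smallskip
{\em Step 3: the exceptional set.}
Take $\beta$ from Lemma \ref{hankel} and put $\nu=\int|\nu_w|\,d\beta(w)$, so
that $\norm\nu\le C\eps^{1-2m}$. Apply Lemma \ref{finite} to the restriction
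of $\nu$ to $\Hb$, and adjoin the point $x_*$. We obtain a set $F$ of
$J\le C\eps^{-2m}$ points.

Suppose that $d(x_0,F)\ge L\tau$, and let $g=g_{x_0,\tau}$. The ball
$\overline B(x_0,L\tau/4)$ has $\nu$-mass less than $\eps$. By
(\ref{packet}),
$$
\int|Tg|\,d\beta\le\int|g|\,d\nu\le\eps+CL^{-4mn}\eps^{1-2m}\le C\eps .
$$
So Lemma \ref{hankel} provides $\tilde u\in A(\B_m)$ with
\begin{equation}\label{almost}
\norm{\bar f\,Tg-\tilde u}\le C\eps .
\end{equation}

\smallskip
{\em Step 4: testing.}
With $x_0$ and $\tau$ as in Step 3, let $B=B(x_0,\tau)$, and let
$\chi\in C_c^\infty(B)$ be real with $\norm{\nabla\chi}\le1$. We claim that
\begin{equation}\label{key}
\gamma\,\Bigl|\int h\,\bar Z_k\chi\Bigr|\le C\int_Be .
\end{equation}
This is trivial unless $B$ meets $B(x_*,\tau_1)$. In that case
$2\tau\le d(x_0,x_*)<\tau+\tau_1$, so $\tau<\tau_1$ and
$B\subset B(x_*,3\tau_1)$.

On $\Hb$ the function $g$ is smooth and zero free, and $\bar Z_kg=0$. Put
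$$\psi=\bar Z_k(\chi/g)=(\bar Z_k\chi)/g .$$
Then $\psi$ is supported in $B$, $|\psi|\le C$, and $\psi\,dx$ annihilates
$A(\B_n)$. In particular it annihilates $S(f\tilde u)$, that is,
$\int\psi(x)f(y)\tilde u(y)\,d\mu=0$. By (\ref{almost}),
$$\Bigl|\int\psi(x)\,|f(y)|^2\,Tg(y)\,d\mu\Bigr|\le C\int_Be .$$
The part of this integral over $G^c$ is also at most $C\int_Be$ in modulus.

Now let $(x,y)\in G$ with $x\in B$. The measure $|\nu_y|$ gives mass at most
$\eps$ to $B(x,4\tau_0)\setminus\{x\}$, and $|g|\le\eps$ outside
$B(x,4\tau_0)$. Thus $|Tg(y)-\nu_y(\{x\})g(x)|\le2\eps$, and hence
$$\bigl|\psi(x)\,Tg(y)\,\omega(x,y)-c(y_*)\,\bar Z_k\chi(x)\bigr|\le C\eps .$$
Integrating against $|f|^21_G|\mu|$ proves (\ref{key}).

Since $h$ and $\chi$ are real, the real and imaginary parts of (\ref{key})
give (\ref{hyp}), with $Ce/\gamma$ in place of $e$. Theorem \ref{hardy} and
(\ref{masses}) now yield
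$$\gamma^2\le C\eps\,L\,J^{1/(2n-1)}\le C\eps^{\,1-\frac1{2n}-\frac{2m}{2n-1}}.$$
Because $m\le n-1$, the exponent is at least $\frac1{2n-1}-\frac1{2n}>0$.
Letting $\eps\to0$ gives a contradiction.
\end{proof}

We turn to the product $D=\B_{m_1}\times\dots\times\B_{m_r}$, with points
$y=(y_1,\dots,y_r)$ and Shilov boundary $\Sigma=\prod_j\partial\B_{m_j}$. For
$K\subset\{1,\dots,r\}$, let $y_K=(y_j)_{j\in K}$, and let $Y_K\subset A(D)$
consist of the functions of $y_K$ alone. Suppose that
$$T:A(\Omega)\to A(D),\qquad S:A(D)\to A(\Omega),\qquad ST=I .$$
We treat two cases together. In each we specify a polynomial $q$, a finite
measure $\sigma$ on $\Pi_0=\{x\in\Pi:q(x)\ne0\}$, and polynomials $p_x$
peaking at $x$.
\begin{itemize}
\item $\Omega=\B_{n_1}\times\dots\times\B_{n_k}$. Here $\Pi$ is the product
of the spheres, $q=1$, $\sigma$ is the product measure, and
$p_x(z)=\prod_i(1+\pair{z_i,x_i})/2$.
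\item $\Omega=\Sy$. Here $\Pi$ consists of the symmetric unitary matrices,
$q(z)=\det(I-z)$, and $p_x(z)=(2+\operatorname{tr}zx^*)/4$. The map
\begin{equation}\label{cayley}
W\mapsto(W-iI)(W+iI)^{-1}
\end{equation}
identifies the real symmetric matrices with $\Pi_0$. We take $\sigma$
equivalent to Lebesgue measure in $W$.
\end{itemize}

Choose a kernel $\mu_x$ for $S$, and put $d\mu=d\mu_x(y)\,d\sigma(x)$ on
$\Pi_0\times\Sigma$. By a {\em fibration} we mean a Borel map $\vt$ from
$\Pi_0$ to a Euclidean space. Let $\HH_\vt$ be the weak* closed linear span
in $L^\infty(|\mu|)$ of the functions $u(\vt(x))f(y)$, where $u$ is bounded
Borel and $f\in A(D)$. It is an algebra. We write $\HH$ for $\HH_\vt$ when
$\vt$ is the identity.

Call $b\in L^\infty(|\mu|)$ {\em null} if $\int bh\,d\mu=0$ for all
$h\in\HH$. Equivalently, for each $f\in A(D)$ we have $\int fb\,d\mu_x=0$ for
almost every $x$. The null functions form a weak* closed subspace, stable
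under multiplication by $\HH$.

Call $\vt$ {\em peaked} if there are polynomials $p_\vt$ of bounded degree,
whose coefficients are bounded Borel functions of $\vt$, such that
$|p_\vt|\le1$ on $\Pi$ and $p_{\vt(x)}^N$ converges pointwise on $\Pi_0$ to
the indicator of the fiber through $x$. The identity is peaked.

A {\em triple} $(\vt,K,R)$ consists of a peaked fibration, a set of indices,
and an operator $R:A(\Omega)\to Y_K$. Its {\em weight} is the bounded Borel
function
\begin{equation}\label{weight}
a(x,y)=\lim_{N\to\infty}R\bigl(q\,p_{\vt(x)}^N\bigr)(y)
=\int_{\{\vt=\vt(x)\}}q\,d\nu_y,\qquad x\in\Pi_0,\ y\in\overline D,
\end{equation}
where $\nu_y$ is a kernel for $R$. The weight depends only on $\vt(x)$ and
$y_K$. For fixed $y_K$, it is nonzero on at most countably many fibers. By
Montel's theorem, it is holomorphic in any group of coordinates that range
over their open balls.

The triple is {\em sharp} at $(x,y)\in\Pi_0\times\Sigma$ if $a(x,y)\ne0$,
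while $a(x,y')=0$ whenever $y'$ is obtained from $y$ by replacing a nonempty
set of the coordinates in $K$ by interior points. It suffices to check
rational interior points, so this is a Borel condition on $(x,y_K)$.

\begin{lemma}\label{carrier}
Let $(\vt,K,R)$ be a triple with weight $a$. Let $P_j^t$ be dilation by $t$
in $y_j$, and put $\Delta^t=\prod_{j\in K}(I-P_j^t)$. Let $b$ be a weak*
cluster point of $\Delta^ta$ in $L^\infty(|\mu|)$ as $t\to1$. Then $b$ is a
function of $(x,y_K)$, it equals $a$ almost everywhere on the set where the
triple is sharp, and
$$\varphi(y_K)\,b\in\HH_\vt\qquad\text{for every bounded Borel }\varphi .$$
\end{lemma}

We call $b$ a {\em carrier} of the triple.

\begin{proof}
The first two assertions hold for each $\Delta^ta$, and they pass to weak*
limits. For the third, first let $\varphi=\prod_{j\in K}\varphi_j(y_j)$ with
each $\varphi_j$ $1$-Lipschitz on the closed ball. The operator
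$U^t=\bigotimes_{j\in K}U_{\varphi_j}(I-P_j^t)$ maps $Y_K$ into itself, and
(\ref{tight}) shows that $\eps_t=\norm{\varphi\Delta^t-U^t}\to0$.

Expanding $p_{\vt(x)}^N$ in monomials, we see that
$U^tR(qp_{\vt(x)}^N)(y)$ belongs to $\HH_\vt$. Distance to a weak* closed
subspace is weak* lower semicontinuous. Letting $N\to\infty$, we find that
$\varphi\Delta^ta$ is within $\eps_t\norm R\norm q$ of $\HH_\vt$. Letting
$t\to1$ gives $\varphi b\in\HH_\vt$. The monotone class theorem extends this
to all bounded Borel $\varphi$.
\end{proof}

The next lemma finds a part of the factorization on which several fibrations
can be used at once.

\begin{lemma}\label{piece}
Let $\vt_1,\dots,\vt_l$ be peaked fibrations. There are a set of indices
$K_0$, triples $(\vt_i,K_i,R_i)$ with $K_i\subset K_0$, and a Borel set
$V\subset\Pi_0\times\Sigma$ such that:
\begin{enumerate}
\item all the triples are sharp at every point of $V$;
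\item a bounded Borel function of $(x,y_{K_0})$ that is nonzero almost
everywhere on $V$ is not null.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight of $(\mathrm{id},\{1,\dots,r\},T)$ has integral $q(x)\ne0$ against
$\mu_x$, because $ST=I$. So it is not null. Let $K_0$ be minimal among the
sets for which some triple $(\mathrm{id},K_0,R)$ has a weight $a$ that is not
null. Fix such a triple, and let $b_0$ be a carrier of it.

Let $\emptyset\ne K\subset K_0$ and $t<1$. The homogeneous expansion in $y_K$
gives the norm convergent series
$$
\Bigl(\prod_{j\in K}P_j^t\Bigr)R
=\sum_{d\ge0}t^d\sum_{|\alpha|=d}y_K^\alpha R_\alpha,
\qquad R_\alpha:A(\Omega)\to Y_{K_0\setminus K}.
$$
By minimality, each triple $(\mathrm{id},K_0\setminus K,R_\alpha)$ has null
weight. Hence $\prod_{j\in K}P_j^t\,a$ is null. It follows that
$\Delta^ta-a$, and therefore $b_0-a$, is null. Thus $b_0$ is not null.

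By Lemma \ref{carrier} and the monotone class theorem, $\psi b_0\in\HH$ for
every bounded Borel function $\psi$ of $(x,y_{K_0})$. Let
$V_0=\{b_0\ne0\}$. Dividing by $b_0$ on $\{|b_0|>1/N\}$ and letting
$N\to\infty$, we obtain:
\begin{equation}\label{all}
\text{every bounded Borel function of $(x,y_{K_0})$ vanishing off $V_0$ is in
$\HH$.}
\end{equation}
Also $1_{V_0}$ is not null, since $b_0=b_01_{V_0}$ and $b_0\in\HH$.

Consider the operators obtained from $g\mapsto R(z^\alpha g)$, where
$z^\alpha$ is a monomial, by freezing some of the coordinates in $K_0$
(possibly none) at rational interior points. They form a countable family
$\mathcal R$. If $a(x,y')=0$ for every $y'$ obtained from $y$ by such a
replacement, then $\Delta^ta(x,y)=0$ for all $t$. So we may assume that for
each $(x,y)\in V_0$ there is such a $y'$ with $a(x,y')\ne0$.

By (\ref{weight}), the kernel $\nu_{y'}$ of $R$ then has an atom at $x$.
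Hence the restriction of $q\nu_{y'}$ to the $\vt_i$-fiber through $x$ does not
annihilate all the polynomials $p_x^N$, and so it does not annihilate all
monomials. In other words, there is a triple $(\vt_i,K,R')$ whose weight is
nonzero at $(x,y)$, where $R'\in\mathcal R$ and $K$ is its set of unfrozen
coordinates. If $K$ is chosen minimal, this triple is sharp at $(x,y)$.

We can therefore partition $V_0$ into countably many Borel sets, depending
only on $(x,y_{K_0})$, on each of which a fixed list of $l$ triples is sharp.
One of these sets, $V$, has an indicator that is not null. Suppose that $b$
is as in (2) but is null. By (\ref{all}), the function
$1_{V\cap\{|b|>1/N\}}/b$ is in $\HH$, so $1_{V\cap\{|b|>1/N\}}$ is null.
Letting $N\to\infty$ gives a contradiction.
\end{proof}

Our last tool is a form of the fact that analytic measures have no atoms.
Call a fibration $\vt$ {\em analytic} if there are a Borel map
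$\xi:\Pi_0\to\partial\B_d$ and a finite measure $\sigma'$ equivalent to
$\sigma$ such that $(\vt,\xi)$ is injective and
\begin{equation}\label{analytic}
\int\xi^\alpha\,u(\vt)\,g\,d\sigma'=0
\end{equation}
for all multi-indices $\alpha\ne0$, all bounded Borel $u$, and all
$g\in A(\Omega)$.

\begin{lemma}\label{noatoms}
Let $\vt$ be analytic and let $K$ be a set of indices. Suppose that
$\varphi(y_K)b\in\HH_\vt$ for every bounded Borel $\varphi$. Let $E$ be a
Borel set of pairs $(x,y_K)$ that contains only countably many points for
each value of $(\vt(x),y_K)$. Then $1_Eb$ is null.
\end{lemma}

\begin{proof}
Replacing $\sigma$ by $\sigma'$ changes neither $\HH_\vt$ nor the null
functions, so assume $\sigma=\sigma'$. Applying (\ref{analytic}) to $g=Sf$
shows that $\xi^\alpha\mu$ annihilates $\HH_\vt$ for $\alpha\ne0$.

Fix $f\in A(D)$. Let $\Lambda$ be the image of $fb\mu$ under
$(x,y)\mapsto(s,\xi(x))$, where $s=(\vt(x),y_K)$. By the hypothesis on $b$
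and the monotone class theorem,
$$\int\xi^\alpha\,\psi(s)\,d\Lambda=0$$
for all $\alpha\ne0$ and all bounded Borel $\psi$. Consequently, for every
Borel map $s\mapsto\zeta(s)\in\partial\B_d$,
$$
\int\psi(s)\Bigl(\frac{1+\pair{\xi,\zeta(s)}}2\Bigr)^N d\Lambda
=2^{-N}\int\psi(s)\,d\Lambda .
$$
Letting $N\to\infty$ shows that the restriction of $\Lambda$ to the graph of
$\zeta$ is zero.

The map $(x,y_K)\mapsto(s,\xi)$ is injective, so the image of $E$ is a Borel
set with countable sections. By the Lusin--Novikov theorem, it has
$|\Lambda|$-measure zero. Hence $\int u(x)f(y)1_Eb\,d\mu=0$ for every bounded
Borel $u$, as required.
\end{proof}

\noindent{\bf Proof of the Main Theorem.}
Suppose that $A(\Omega)$ is isomorphic to a complemented subspace of $A(D)$.

\smallskip
{\em Step 1: $\Omega$ is a product of balls.}
If not, Section 2 shows that $A(\Sy)$ is also isomorphic to a complemented
subspace of $A(D)$. So assume that $\Omega=\Sy$. For a unit vector
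$u\in\R^2$, define the fibration $\vt_u=Wu$ in the coordinates
(\ref{cayley}).

This fibration is peaked. Given $\vt\in\R^2$, put $\eta=\vt+iu$ and
$$p_\vt(z)=\tfrac12\bigl(1+\eta^{\mathsf T}z\eta/|\eta|^2\bigr).$$
On $\Pi$ we have $p_\vt(z)=1$ if $z\eta=\bar\eta$, and $|p_\vt(z)|<1$
otherwise. Let $z$ correspond to $W$, and put $u'=(W+iI)^{-1}\eta$. Then
$z\eta=\eta-2iu'$. So $z\eta=\bar\eta$ exactly when $u'=u$, that is, when
$Wu=\vt$.

The fibration is also analytic. Let $v$ be a real unit vector orthogonal to
$u$, and let $\tau=v^{\mathsf T}Wv$. Then $(\vt_u,\tau)$ are linear
coordinates for $W$. When $\Im\tau>0$ we have $\Im W\ge0$, so (\ref{cayley})
takes values in $\overline\Sy$. Thus, on each fiber, a function in $A(\Sy)$
extends to a bounded holomorphic function of $\tau$ in the upper half plane.
This gives (\ref{analytic}) with
$$
\xi=\frac{\tau-i}{\tau+i},\qquad
d\sigma'=\frac{e^{-|\vt|^2}\,d\vt\,d\tau}{1+\tau^2}.
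$$

Apply Lemma \ref{piece} to $2^r+1$ of these fibrations, with pairwise
non-parallel vectors $u$. Two of the resulting triples have the same index
set. Call them $(\vt_1,K,R_1)$ and $(\vt_2,K,R_2)$, with weights $a_1$ and
$a_2$. Let $b$ be a carrier of the first, and let $E=\{a_2\ne0\}$. For fixed
$y_K$, only countably many values of $\vt_2$ occur in $E$. Moreover
$(\vt_1,\vt_2)$ determines $x$. So Lemma \ref{noatoms}, applied to $\vt_1$,
shows that $1_Eb$ is null. But $1_Eb=a_1\ne0$ almost everywhere on $V$, which
contradicts Lemma \ref{piece}.

\smallskip
{\em Step 2: pairing the factors.}
Now let $\Omega=\B_{n_1}\times\dots\times\B_{n_k}$. The fibrations
$\vt_i(x)=x_i$ are peaked, with polynomials $(1+\pair{z_i,x_i})/2$. Apply
Lemma \ref{piece} to them. Let $a_i$ and $b_i$ be the weight and a carrier of
the resulting triple $(\vt_i,K_i,R_i)$. We claim that, for every $i$,
\begin{equation}\label{private}
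K_i\not\subset K,\qquad\text{where }K=\bigcup_{l\ne i}K_l .
\end{equation}

The fibration $\vt=(x_l)_{l\ne i}$ is analytic, with $\xi=x_i$. Put
$b=\prod_{l\ne i}b_l$. By Lemma \ref{carrier}, we have
$\varphi b\in\HH_\vt$ when $\varphi=\prod_{l\ne i}\varphi_l(y_{K_l})$, and
hence for all bounded Borel functions $\varphi(y_K)$. If $K_i\subset K$, then
$E=\{a_i\ne0\}$ satisfies the hypothesis of Lemma \ref{noatoms}. So $1_Eb$ is
null, although it is nonzero almost everywhere on $V$. This contradiction
proves (\ref{private}).

Thus each $K_i$ contains an index $\pi(i)$ that lies in no other $K_l$. The
map $\pi$ is injective, so $k\le r$. If $k=r$, then every index has the form
$\pi(l)$, and therefore $K_i=\{\pi(i)\}$ for all $i$.

\smallskip
{\em Step 3: comparing dimensions.}
Let $k=r$, and suppose that $n_i>m_j$, where $j=\pi(i)$. Restricting $R_i$ to
functions of $z_i$ gives an operator $T':A(\B_{n_i})\to A(\B_{m_j})$. Fix
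$f\in A(D)$ and boundary points $x_l$ for $l\ne i$. Define
$S':A(\B_{m_j})\to A(\B_{n_i})$ by
$$S'u(z_i)=S\bigl(f\cdot u(y_j)\bigr)\bigl(z_i,(x_l)_{l\ne i}\bigr).$$
By Theorem \ref{one}, for almost every $x_i$,
$$\int fa_i\,d\mu_x=\lim_{N\to\infty}(S'T'p_{x_i}^N)(x_i)=0 .$$
By Fubini's theorem $a_i$ is null, which again contradicts Lemma \ref{piece}.
Hence $n_i\le m_{\pi(i)}$ for all $i$. This proves the assertion about
complemented subspaces.

\smallskip
{\em Step 4: isomorphisms.}
Suppose that $A(\Omega)$ and $A(D)$ are isomorphic. Then $\Omega$ is a
product of balls, so what we have proved applies in both directions. It gives
$k=r$ and $\sum n_i=\sum m_j$. The inequalities $n_i\le m_{\pi(i)}$ are
therefore equalities, and $\Omega$ is biholomorphic to $D$. Conversely,
biholomorphic circled bounded symmetric domains are linearly equivalent, by
homogeneity and Cartan's theorem, so their algebras are isometric.
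\hfill$\square$

\bigskip

Since $A(D)$ is the injective tensor product of the algebras of its factors,
the Main Theorem contains a unique factorization statement.

\begin{corollary}
The Banach spaces
$$
A(\B_{n_1})\otimes_\eps\dots\otimes_\eps A(\B_{n_k})
\qquad\text{and}\qquad
A(\B_{m_1})\otimes_\eps\dots\otimes_\eps A(\B_{m_r})
$$
are isomorphic if and only if $k=r$ and $(n_1,\dots,n_k)$ is a permutation of
$(m_1,\dots,m_r)$. Here $\otimes_\eps$ is the completed injective tensor
product.
\end{corollary}

\noindent{\bf Remarks:}

\begin{enumerate}

\item When $k<r$, a factor of $\Omega$ can have larger dimension than every
factor of $D$. The Whitney-type map
$$\Theta(y,y')=(y_1y_1',\,y_1y_2',\,y_2)$$
sends $\overline\B_2\times\overline\B_2$ onto $\overline\B_3$. So
$g\mapsto g\circ\Theta$ is an isometry of $A(\B_3)$ into
$A(\B_2\times\B_2)$. Consider the circle action
$(y_1,y_2,y')\mapsto(e^{it}y_1,y_2,e^{-it}y')$. Its invariant monomials are
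exactly the monomials in the components of $\Theta$. Averaging over the
circle is therefore a contractive projection onto this copy of $A(\B_3)$.

The same construction places $A(\B_{m+m'-1})$ in $A(\B_m\times\B_{m'})$. By
iteration, $A(\B_n)$ is isometric to a complemented subspace of $A(D)$
whenever $n-1\le\sum_j(m_j-1)$. We do not know whether this condition is
necessary for a complemented embedding when $r\ge2$.

\smallskip

\item The Main Theorem does not compare two domains that both have an
irreducible factor of rank at least two. Our proof needs the operators of
Lemma \ref{toeplitz} on the target domain, and we have no substitute for them
in that case. The first question left open is: {\em Can the algebras of two
Lie balls of different dimensions, both at least three, be isomorphic?}

\end{enumerate}

\begin{thebibliography}{AFJP91}

\bibitem[AFJP91]{AFJP91} J. Arazy, S. D. Fisher, S. Janson and J. Peetre,
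{\em Membership of Hankel operators on the ball in unitary ideals},
J. London Math. Soc. (2) {\bf 43} (1991), 485--508.

\bibitem[Bou84]{Bou84} J. Bourgain,
{\em The dimension conjecture for polydisc algebras},
Israel J. Math. {\bf 48} (1984), 289--304.

\bibitem[CG82]{CG82} B. J. Cole and T. W. Gamelin,
{\em Tight uniform algebras and algebras of analytic functions},
J. Funct. Anal. {\bf 46} (1982), 158--220.

\bibitem[HK00]{HK00} P. Haj\l asz and P. Koskela,
{\em Sobolev met Poincar\'e},
Mem. Amer. Math. Soc. {\bf 145} (2000), no. 688.

\bibitem[Hen68]{Hen68} G. M. Henkin,
{\em The Banach spaces of analytic functions in a sphere and in a bicylinder
are not isomorphic}, Funct. Anal. Appl. {\bf 2} (1968), 334--341.

\bibitem[JW82]{JW82} S. Janson and T. H. Wolff,
{\em Schatten classes and commutators of singular integral operators},
Ark. Mat. {\bf 20} (1982), 301--310.

\bibitem[Jer86]{Jer86} D. Jerison,
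{\em The Poincar\'e inequality for vector fields satisfying H\"ormander's
condition}, Duke Math. J. {\bf 53} (1986), 503--523.

\bibitem[Kal78]{Kal78} N. J. Kalton,
{\em The endomorphisms of $L_p$ $(0\le p\le1)$},
Indiana Univ. Math. J. {\bf 27} (1978), 353--381.

\bibitem[Kec95]{Kec95} A. S. Kechris,
{\em Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[Loo77]{Loo77} O. Loos,
{\em Bounded Symmetric Domains and Jordan Pairs},
Lecture notes, University of California, Irvine, 1977.

\bibitem[Maz11]{Maz11} V. Maz'ya,
{\em Sobolev Spaces}, second edition, Springer, 2011.

\bibitem[MP76]{MP76} B. S. Mityagin and A. Pe\l czy\'nski,
{\em On the non-existence of linear isomorphisms between Banach spaces of
analytic functions of one and several complex variables},
Studia Math. {\bf 56} (1976), 175--186.

\bibitem[Pel77]{Pel77} A. Pe\l czy\'nski,
{\em Banach Spaces of Analytic Functions and Absolutely Summing Operators},
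CBMS Regional Conf. Ser. in Math. 30, Amer. Math. Soc., 1977.

\bibitem[Rud80]{Rud80} W. Rudin,
{\em Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem[Woj83]{Woj83} P. Wojtaszczyk,
{\em Hardy spaces on the complex ball are isomorphic to Hardy spaces on the
disc, $1\le p<\infty$}, Ann. of Math. (2) {\bf 118} (1983), 21--34.

\end{thebibliography}

\end{document}
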